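\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
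\newcommand{\bx}{\mathbf{x}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}\newcommand{\hB}{\widehat{\mathbf{B}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Worst-Case Iteration Count of Weighted,\\ Preconditioned and Deflated GMRES,\\
and a Deflation Space of Half the Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deflated GMRES is studied for matrices with a positive definite Hermitian part, when the
preconditioner is Hermitian positive definite and also serves as the weight. Spillane and
Szyld bounded the convergence by the condition number of the preconditioned Hermitian part
and by the largest generalized eigenvalue of the skew-Hermitian part that survives deflation.
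Here all the surviving eigenvalues are taken into account. An explicit formula is shown to
give the worst-case number of iterations up to absolute constant factors, for every bound on
the condition number, every sequence of bounds on the eigenvalues, and every tolerance not
exceeding $1/2$. The deflation space that minimizes the formula is also found. For real
matrices it needs half as many vectors as the known one.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the iterative solution of
\begin{equation}\label{eq:system}
\bA\bx=\bb,\qquad \bA=\bM+\bN\in\mathbb C^{n\times n},
\end{equation}
where $\bM$ is Hermitian positive definite (hpd) and $\bN$ is skew-Hermitian. The solver is
GMRES \cite{SaadSchultz}, equipped with
\begin{itemize}
\item an hpd right preconditioner $\bH$,
\item the inner product induced by $\bH$,
\item a deflation space.
\end{itemize}
As in \cite{SS1}, it is called WPD-GMRES. Let $\kappa$ be an upper bound for
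$\kappa(\bH\bM)=\lambda_{\max}(\bH\bM)/\lambda_{\min}(\bH\bM)$, and let
$|\lambda_1|\ge|\lambda_2|\ge\dots$ be the moduli of the eigenvalues of
$\bN\bz=\lambda\bM\bz$. Building on \cite{Spillane}, Spillane and Szyld
\cite[Sections 5 and 6]{SS1} proved that orthogonal deflation of the first $m$ eigenvectors gives
\begin{equation}\label{eq:SS}
\frac{\|\br_k\|_\bH^2}{\|\br_{k-1}\|_\bH^2}\le 1-\frac1{\kappa(1+\tau^2)},
\qquad \tau=|\lambda_{m+1}|.
\end{equation}
With $L=\log(1/\eps)$, the residual is thus reduced by a factor $\eps$ within
$O(\kappa(1+\tau^2)L)$ iterations.

Two groups of results go beyond \eqref{eq:SS}. The first one uses polynomial approximation
on the field of values \cite{Beckermann,BGT}. In \cite{SS2}, the field of values of the
deflated operator is enclosed in a multiple of the rectangle
$[1,\kappa]+i[-\kappa\tau,\kappa\tau]$. The leading constant $1+\sqrt2$ used there can now be
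replaced by $2$, Crouzeix's conjecture having been proved (see \cite{LS} and its references).
Sharp degree bounds on polar rectangles are in \cite{CEMMU}. An enclosure based on $\tau$
does not see the decay of the $|\lambda_j|$, and because of its left edge the rectangle above
cannot certify fewer than $\kappa\tau L$ iterations. The second group does use this decay.
For the exact preconditioner $\bH=\bM^{-1}$, superlinear bounds go back to
\cite{Moret,Widlund}; see also \cite{FKLR}. Blechta \cite{Blechta} extended Moret's bound to
compact perturbations of an operator for which GMRES converges linearly. The rate in his bound
is at best the one-step rate of that operator, so the dependence on $\kappa$ stays linear. Other
bounds for low-rank perturbations are in \cite{CdSE,HN}.

Our goal is to find out how many iterations are really needed in the worst case. Let
$\mu_1\ge\mu_2\ge\dots$ bound the moduli of the eigenvalues that survive deflation. In
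Section~\ref{sec:main} we prove that the answer is, up to absolute constant factors, the
smallest $k$ for which
\[
\Big(1-\frac1{\kappa(1+\mu_k)}\Big)^{kG_k}\le\eps,\qquad\text{where}\quad
G_k=\exp\Big(\frac2\pi\sum_{L<j\le k}\frac{\arccot\mu_j}{j}\Big).
\]
Compared with \eqref{eq:SS}, the eigenvalue is no longer squared, it is the $k$-th instead of
the first, and the exponent gains a factor $G_k\ge1$. For example, if $\kappa\ge2$ and all that is
known about $\bN$ is that its rank is at most $p$, then the worst-case count has order
$p+\sqrt{\kappa L(L+p)}$.

The upper bound comes from an identity, proved in Section~\ref{sec:general}, that expresses
the residual norm through a nonnegative subharmonic function. It requires no normality
assumption and no enclosure of the field of values. The lower bound is attained by real normal
matrices. In Section~\ref{sec:space} we minimize all the surviving eigenvalues at once over the
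deflation spaces of a given dimension, and in Section~\ref{sec:examples} we evaluate the
formula for three types of spectra.

To sum up, we replace \eqref{eq:SS} by an iteration count that is optimal up to a constant
factor, and we show that for real $\bA$ one deflation vector can remove two eigenvalues.

\section{Preliminaries}

Arithmetic is exact throughout, and $t_+=\max(t,0)$. For a square matrix $\bT$ we write
$\re\bT=(\bT+\bT^*)/2$ and $\im\bT=(\bT-\bT^*)/(2i)$. The pencil $(\bN,\bM)$ has an
$\bM$-orthonormal basis of eigenvectors, and its eigenvalues lie on the imaginary axis.

If $\re\bT$ is hpd, the \emph{phases} $\phi_1(\bT)\ge\phi_2(\bT)\ge\dots$ of $\bT$ are the
arctangents of the real eigenvalues of $(\re\bT)^{-1}\im\bT$. If $\bQ$ has full column rank and
$m$ fewer columns than rows, then the Courant--Fischer theorem gives
\begin{equation}\label{eq:interlace}
\phi_{j+m}(\bT)\le\phi_j(\bQ^*\bT\bQ)\le\phi_j(\bT).
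\end{equation}
The next lemma is a form of a classical majorization; see \cite{HornSteinberg,WCKQ}. We include
its short proof.

\begin{lemma}\label{lem:phases}
Let $\re\bT$ be hpd, let $\theta_j$ be the eigenvalues of $\bT$, and let $0\le\psi\le\pi/2$. Then
\[
\sum_j(\arg\theta_j-\psi)_+\le\sum_j(\phi_j(\bT)-\psi)_+ .
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\bT_t=\re\bT+it\im\bT$ stay in the open right half-plane for
$0\le t\le1$. The sum of their arguments and the sum of the phases of $\bT_t$ are two continuous
determinations of $\arg\det\bT_t$ that vanish at $t=0$. Hence the two sums are equal. Apply this
to $\bQ^*\bT\bQ$, where $\bQ$ is an orthonormal basis of the invariant subspace for the
eigenvalues with $\arg\theta_j>\psi$, and use \eqref{eq:interlace}.
\end{proof}

Three standard facts from function theory are also needed.
\begin{itemize}
\item \emph{Harnack's inequality.} If $h$ is positive and harmonic in the right half-plane,
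then $xh'(x)\le h(x)$ for all $x>0$. Thus $h(x)/x$ is nonincreasing.
\item \emph{Bernstein's lemma.} Let $I=\{z_0+z_1\cos\vartheta:\vartheta\in\mathbb R\}$ be a
segment and let $p$ be a polynomial of degree at most $d$. Then, for $\vartheta\in\mathbb C$,
\begin{equation}\label{eq:bernstein}
|p(z_0+z_1\cos\vartheta)|\le e^{d|\im\vartheta|}\max_I|p|,
\qquad\text{and}\qquad e^{|\im\vartheta|}\le1+2|\cos\vartheta|.
\end{equation}
\item \emph{The Carleman--Tsuji inequality} \cite[Chapter III]{Tsuji}, \cite[Chapter 8]{Hayman}.
There is an absolute constant $C_T\ge1$ with the following property. Let $v\ge0$ be continuous
and subharmonic in $\mathbb C$, and let $0<r\le R$. Suppose that for each $t\in[r,R]$ the
function $v$ has a zero on the circle $|z|=t$, and that each arc of this circle on which $v>0$
subtends an angle at most $\Theta(t)$. Then
\begin{equation}\label{eq:tsuji}
\max_{|z|\le r/2}v\le C_T\exp\Big(-\pi\int_r^R\frac{dt}{t\,\Theta(t)}\Big)\max_{|z|\le2R}v .
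\end{equation}
\end{itemize}

\section{Weighted and deflated right-preconditioned GMRES}

Let $\bY,\bZ\in\mathbb C^{n\times m}$ have rank $m<n$, and set
$\bP_D=\bI-\bA\bZ(\bY^*\bA\bZ)^{-1}\bY^*$. The case $m=0$, $\bP_D=\bI$, is allowed. WPD-GMRES
solves $\bP_D\bA\bx=\bP_D\bb$, from which the solution of \eqref{eq:system} is recovered by a
direct solve of order $m$; see \cite{SS1}. Its residuals satisfy
\[
\|\br_k\|_\bH=\min\{\|p(\bP_D\bA\bH)\br_0\|_\bH:\ \deg p\le k,\ p(0)=1\},
\qquad\br_0=\bP_D(\bb-\bA\bx_0).
\]

\begin{definition}\label{def:mu}
Let the columns of $\bV$ be a basis of $\mathcal V=\range(\bA\bZ)^\perp$. The \emph{surviving
eigenvalues} are those of the pencil $(\bV^*\bN\bV,\bV^*\bM\bV)$. Their moduli, in decreasing
order and followed by zeros, are denoted by $\mu_1(\bZ)\ge\mu_2(\bZ)\ge\dots$.
\end{definition}

These numbers depend neither on the basis nor on $\bH$. If $\bZ$ consists of eigenvectors of
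$(\bN,\bM)$, then $\range(\bA\bZ)=\range(\bM\bZ)$, and $\mathcal V$ is spanned by the remaining
eigenvectors. For the deflation space of \cite{SS1} we therefore have
$\mu_j(\bZ)=|\lambda_{m+j}|$.

\begin{definition}\label{def:class}
Let $\kappa\ge1$ and let $\mu=(\mu_j)_{j\ge1}$ be a nonincreasing sequence of nonnegative
numbers. A problem $(\bA,\bH,\bY,\bZ)$ is \emph{of type} $(\kappa,\mu)$ if $\bM$ and $\bH$ are
hpd, $\kappa(\bH\bM)\le\kappa$, $\mu_j(\bZ)\le\mu_j$ for all $j$, and one of the following holds:
\begin{enumerate}
\item $\bY=\bH\bA\bZ$, with $\bZ$ arbitrary;
\item $\bY=\bZ$, and the columns of $\bZ$ are $\bM$-orthonormal eigenvectors of $(\bN,\bM)$.
\end{enumerate}
\end{definition}

Case 1 is the first case in \cite{SS1}. The second case treated there requires $\range(\bY)$
to be invariant under $\bH\bA^*$, which eigenvectors of the pencil do not satisfy in general.
For $\bY=\bZ$, the next lemma shows that this requirement can be dropped. We scale $\bH$ so that
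$\lambda_{\min}(\bH\bM)=1$, which leaves the relative residuals unchanged.

\begin{lemma}\label{lem:reduce}
For a problem of type $(\kappa,\mu)$ with $\br_0\neq\mathbf0$, the operator $\bP_D$ is well
defined, and there are a matrix $\bB$ and a unit vector $\bv$ such that
\begin{equation}\label{eq:rho}
\frac{\|\br_k\|_\bH}{\|\br_0\|_\bH}=\varrho_k:=\min\{\|p(\bB)\bv\|:\ \deg p\le k,\ p(0)=1\}.
\end{equation}
The matrix $\bS=\re\bB$ satisfies $\bI\preceq\bS\preceq\kappa\bI$, and the eigenvalues of
$\bS^{-1}(\bB-\bS)$ are the surviving eigenvalues. Moreover, for each $j\ge1$ there is a subspace
of codimension at most $j-1$ on which
\begin{equation}\label{eq:subspace}
\|\bB\bx\|^2\le\kappa(1+\mu_j^2)\,\bx^*\bS\bx\le\kappa^2(1+\mu_j^2)\|\bx\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:rho} it is enough to find $\bU$ with $\range(\bU)=\range(\bP_D)$,
$\bU^*\bH\bU=\bI$ and $\bP_D\bA\bH\bU=\bU\bB$.

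In case 1, $\bY^*\bA\bZ$ is hpd and $\bP_D$ is the $\bH$-orthogonal projection onto
$\bH^{-1}\mathcal V$. Choose $\bV$ with $\bV^*\bH^{-1}\bV=\bI$ and set $\bU=\bH^{-1}\bV$. Then
$\bP_D=\bU\bV^*$, and $\bB=\bV^*\bA\bV$ has the stated Hermitian part and pencil.

In case 2, $\bY^*\bA\bZ$ is diagonal with entries $1+\lambda_j\ne0$. Complete $\bZ$ to an
$\bM$-orthonormal eigenbasis $[\bZ,\bV]$, with $\bN\bV=\bM\bV\bLam$. Then
$\bP_D=\bI-\bM\bZ\bZ^*=\bM\bV\bV^*$ and $\bV^*\bA=(\bI+\bLam)\bV^*\bM$. The matrix
$\bS=\bV^*\bM\bH\bM\bV$ is a compression of $\bM^{1/2}\bH\bM^{1/2}$, so its eigenvalues lie in
$[1,\kappa]$. We take $\bU=\bM\bV\bS^{-1/2}$ and $\bB=\bS^{1/2}(\bI+\bLam)\bS^{1/2}$.

Finally, order the eigenvectors of $\bS^{-1}(\bB-\bS)$ by decreasing modulus of the eigenvalue
and omit the first $j-1$. On the span of the others,
$(\bB\bx)^*\bS^{-1}\bB\bx\le(1+\mu_j^2)\bx^*\bS\bx$. Together with $\bS\preceq\kappa\bI$ this
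gives \eqref{eq:subspace}.
\end{proof}

Since $\bB$ is nonsingular, there is no breakdown before convergence.

\section{The residual norm as the value of a subharmonic function}\label{sec:general}

In this section $\bB$ and $\bv$ are as in Lemma~\ref{lem:reduce}, and $k\ge1$ is such that
$\varrho_k>0$. The Krylov subspace $\mathcal K_{k+1}(\bB,\bv)$ then has dimension $k+1$. Let
$\bC$ be the compression of $\bB$ to it, written in the Arnoldi basis. This matrix is unreduced
upper Hessenberg, $\re\bC\succeq\bI$, and $\varrho_k$ is the distance from $\be_1$ to the span
of the first $k$ columns of $\bC$. If $\bq$ is a unit vector orthogonal to these columns, then
$\varrho_k=|\bq^*\be_1|$.

We border $\bC$ and then make it periodic by adding a corner entry:
\[
\hB=\begin{pmatrix}\bC&(\bC-2\bI)\bq\\ \bq^*\bC&\bq^*\bC\bq\end{pmatrix},
\qquad \bT_\omega=\hB+\omega\,\be_1\be_{k+2}^*,\quad|\omega|\le1 .
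\]
The row $\bq^*\bC$ is a nonzero multiple of $\be_{k+1}^*$, so $\hB$ is unreduced upper Hessenberg
too. Let $\Pi$ be the product of its subdiagonal entries, and define
\[
P(\zeta)=\det(\hB-\zeta\bI)/\Pi,\qquad u(\zeta)=\big(\log|P(\zeta)|\big)_+ .
\]
Averaging over the corner entry, as we do next, is a device borrowed from the theory of periodic
Jacobi matrices.

\begin{theorem}\label{th:identity}
We have $\re\hB\succeq\bI$, $\re\bT_\omega\succeq\frac12\bI$, and
\begin{equation}\label{eq:identity}
\varrho_k=2e^{-u(0)} .
\end{equation}
In the half-plane $\re\zeta<\frac12$ the function $u$ is positive, harmonic and equal to
$\log|P|$. In all of $\mathbb C$,
\begin{equation}\label{eq:riesz}
u(\zeta)=\int\log|\zeta-\theta|\,d\nu(\theta)-\log|\Pi|,
\end{equation}
where $\nu$ is the average over $|\omega|=1$ of the eigenvalue counting measures of $\bT_\omega$.
\end{theorem}

\begin{proof}
A direct computation gives
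\[
\re\hB-\bI=\begin{pmatrix}\bI\\ \bq^*\end{pmatrix}(\re\bC-\bI)\begin{pmatrix}\bI&\bq\end{pmatrix}\succeq0,
\qquad
\begin{pmatrix}\bq^*&-1\end{pmatrix}\hB=-2\be_{k+2}^* .
\]
Since $\|\re(\omega\be_1\be_{k+2}^*)\|\le\frac12$, the first identity shows that
$\re\bT_\omega\succeq\frac12\bI$. The second one shows that
$|\be_{k+2}^*\hB^{-1}\be_1|=\varrho_k/2$. The $(1,k+2)$ cofactor of $\hB-\zeta\bI$ is
$(-1)^{k+1}\Pi$. Cramer's rule thus gives $|P(0)|=2/\varrho_k$, and moreover
\[
\det(\bT_\omega-\zeta\bI)=\Pi\,\big(P(\zeta)+(-1)^{k+1}\omega\big).
\]
So every $\zeta$ with $|P(\zeta)|\le1$ is an eigenvalue of some $\bT_\omega$, and satisfies
$\re\zeta\ge\frac12$. This proves \eqref{eq:identity} and the claim about the half-plane.
Finally, the average of $\log|P(\zeta)+\omega|$ over $|\omega|=1$ is $u(\zeta)$ by Jensen's
formula, which is \eqref{eq:riesz}.
\end{proof}

The plan is to show that $u$ is large far out on the negative axis and that it grows slowly
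along this axis. Then $u(0)$ must be large. We write
\[
y(x)=u(-x),\qquad x\ge0 .
\]

\begin{lemma}\label{lem:halfplane}
For $x>0$ and $1\le j\le k$,
\[
\frac{k-j+1}2\,\log\Big(1+\frac{x^2}{\kappa^2(1+\mu_j^2)}\Big)\le y(x)-y(0)\le2x\,y(0).
\]
\end{lemma}

\begin{proof}
The upper bound is Harnack's inequality in the half-plane $\re\zeta<\frac12$. For the lower
bound, let $\sigma_i$ be the singular values of $\hB$. Since
$(\hB+x\bI)^*(\hB+x\bI)\succeq\hB^*\hB+x^2\bI$,
\[
y(x)-y(0)=\log\frac{|\det(\hB+x\bI)|}{|\det\hB|}\ge\frac12\sum_i\log(1+x^2/\sigma_i^2).
\]
On the span of $\be_1,\dots,\be_k$, the matrix $\hB$ represents the restriction of $\bB$ to
$\mathcal K_k(\bB,\bv)$. This space meets the subspace of \eqref{eq:subspace} in dimension at
least $k-j+1$. So at least $k-j+1$ of the $\sigma_i$ are at most $\kappa(1+\mu_j^2)^{1/2}$.
\end{proof}

The growth is slower than linear when most of the mass of $\nu$ lies in a narrow sector.

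\begin{lemma}\label{lem:sector}
Let $0\le\psi\le\pi/2$, and set
\[
a=\frac{\pi}{2(\pi-\psi)},\qquad
E(\psi)=2\Big(\frac\pi2-\psi\Big)+\sum_{j\ge1}(\arctan\mu_j-\psi)_+ .
\]
Then $x\,y'(x)\le a\,\big(y(x)+\frac32E(\psi)\big)$ for all $x>0$.
\end{lemma}

\begin{proof}
The matrix $\bC$ is a compression of $\bB$. It is also obtained from $\bT_\omega$ by deleting
the last row and column. Hence $\phi_{j+1}(\bT_\omega)\le\phi_j(\bB)$ by \eqref{eq:interlace},
and likewise for the adjoints. Apply Lemma~\ref{lem:phases} to $\bT_\omega$ and to
$\bT_\omega^*$, add the results, and average over $\omega$. This gives
\begin{equation}\label{eq:excess}
\int(|\arg\theta|-\psi)_+\,d\nu(\theta)\le E(\psi).
\end{equation}

The map $\zeta\mapsto(-\zeta)^a$ sends the sector $D=\{\zeta\neq0:|\arg\zeta|>\psi\}$
conformally onto the right half-plane. Let $g$ be the Green function of $D$. By
\eqref{eq:riesz}, the function $h=u+\int_Dg(\cdot,\theta)\,d\nu(\theta)$ is harmonic in $D$.
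It is positive because $u\ge0$ and $g\ge0$, and $u>0$ on the negative axis. Harnack's inequality
gives $x\frac{d}{dx}h(-x)\le a\,h(-x)$, that is,
\begin{equation}\label{eq:harnacksector}
x\,y'(x)-a\,y(x)\le\int_D\big(a\,g(-x,\theta)-x\,\partial_xg(-x,\theta)\big)\,d\nu(\theta).
\end{equation}
Differentiation under the integral is allowed, as $\nu$ has compact support in
$\re\theta\ge\frac12$.

Let $\theta\in D$ belong to this support, so that $t=|\arg\theta|$ lies in $(\psi,\pi/2)$.
With $\gamma=a(t-\psi)$ and $\xi=a\log(x/|\theta|)$, the Green function of the half-plane gives
\[
g(-x,\theta)=\operatorname{artanh}\frac{\sin\gamma}{\cosh\xi}\le\tan\gamma,
\qquad
|x\,\partial_xg(-x,\theta)|=\frac{a\sin\gamma\,|\sinh\xi|}{\sinh^2\xi+\cos^2\gamma}
\le\frac a2\tan\gamma .
\]
Also $\cos\gamma=\sin(a(\pi-t))\ge\sin(a\pi/2)\ge a$, so $\tan\gamma\le\gamma/a=t-\psi$. The
integrand in \eqref{eq:harnacksector} is therefore at most $\frac32a(t-\psi)$, and
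\eqref{eq:excess} completes the proof.
\end{proof}

\section{The worst-case iteration count}\label{sec:main}

We begin with two bounds that have small constants. The first one is obtained by Moret's
determinant argument \cite{Moret}, in the form given in \cite{Blechta}.

\begin{theorem}\label{th:explicit}
For a problem of type $(\kappa,\mu)$ and every $k\ge1$,
\begin{align}
\frac{\|\br_k\|_\bH^2}{\|\br_0\|_\bH^2}&\le\prod_{j=1}^k\Big(1-\frac1{\kappa(1+\mu_j^2)}\Big),
\label{eq:product}\\
\frac{\|\br_k\|_\bH}{\|\br_0\|_\bH}&\le2\min_{1\le j\le k}
\exp\Big(-\frac{k-j+1}{5\kappa\sqrt{1+\mu_j^2}}\Big).\label{eq:exp}
\end{align}
\end{theorem}

\begin{proof}
We may assume that $\varrho_k>0$. Let $\bQ$ contain the first $k$ Arnoldi vectors, and let
$\Pi_k$ be the product of the subdiagonal entries of $\bC$. The triangular matrix formed by
$\be_1$ and the first $k$ columns of $\bC$ has determinant $\Pi_k$. Computing its Gram
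determinant gives $|\Pi_k|^2=\varrho_k^2\det(\bQ^*\bB^*\bB\bQ)$. Now $\Pi_k$ is also a maximal
minor of the first $k$ columns of $\bC-\bI$. By the Cauchy--Binet formula and $\bS\succeq\bI$,
\[
|\Pi_k|^2\le\det\big(\bQ^*(\bB-\bI)^*(\bB-\bI)\bQ\big)\le\det\big(\bQ^*(\bB^*\bB-\bS)\bQ\big).
\]
Hence $\varrho_k^2\le\prod_j(1-\gamma_j)$, where $\gamma_1\le\dots\le\gamma_k\le1$ are the
eigenvalues of the pencil $(\bQ^*\bS\bQ,\bQ^*\bB^*\bB\bQ)$. By \eqref{eq:subspace} and the
Courant--Fischer theorem, $\gamma_j\ge1/(\kappa(1+\mu_j^2))$. This proves \eqref{eq:product}.

For \eqref{eq:exp}, take $x=2\kappa(1+\mu_j^2)^{1/2}$ in Lemma~\ref{lem:halfplane}, note that
$\frac18\log5>\frac15$, and use \eqref{eq:identity}.
\end{proof}

Applying \eqref{eq:product} with $k=1$ to each residual in turn recovers \eqref{eq:SS}. For
larger $k$, the $j$-th factor in \eqref{eq:product} is the one that \eqref{eq:SS} provides after
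$j-1$ more eigenvectors have been deflated. Neither bound has the right order in $\kappa$ in
general. The right order is given by the following quantity.

\begin{definition}\label{def:K}
For $0<\eps\le\frac12$, let $L=\log(1/\eps)$ and
\[
\beta_j=\frac2\pi\arccot\mu_j\in(0,1],\qquad
G_k=\exp\Big(\sum_{L<j\le k}\frac{\beta_j}j\Big),\qquad X_k=\kappa(1+\mu_k),
\]
an empty sum being zero. Define
\[
K=K(\kappa,\mu,\eps)=\min\big\{k\ge1:\ (1-1/X_k)^{kG_k}\le\eps\big\}.
\]
\end{definition}

The next theorem is the main result of the paper.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that the following holds for every $\kappa\ge1$, every
nonincreasing nonnegative sequence $\mu$, and every $0<\eps\le\frac12$.
\begin{enumerate}
\item For every problem of type $(\kappa,\mu)$ and every initial residual,
\[
\|\br_k\|_\bH\le\eps\|\br_0\|_\bH\qquad\text{for all }k\ge300K .
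\]
\item There is a problem of type $(\kappa,\mu)$, with $\bA$ real and normal, $\bH=\bI$ and
$m=0$, and there is a real initial residual, such that
\[
\|\br_k\|_\bH>\eps\|\br_0\|_\bH\qquad\text{for all }k<cK .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the upper bound}

Let $X=X_K$ and $k=300K$. The residual norms are nonincreasing, so it suffices to show that
$\varrho_k\le\eps$.

\paragraph{The case $X<2$.}
Here $\mu_K<1$, so $\kappa(1+\mu_j^2)\le X$ for $j\ge K$, and \eqref{eq:product} gives
$\varrho_k^2\le(1-1/X)^{3K}$. If $K\le L$, then $G_K=1$ and $(1-1/X)^K\le\eps$. If $K>L$, then
$(1-1/X)^K\le2^{-L}$. In both cases $\varrho_k^2\le2^{-3L}\le\eps^2$.

\paragraph{The case $X\ge2$.}
Now $K>L$, since otherwise $G_K=1$ and $(1-1/X)^K\ge2^{-L}>\eps$. Because
$\log\frac X{X-1}\le(2\log2)/X$, the definition of $K$ implies
\begin{equation}\label{eq:KG}
KG_K/L\ge X/(2\log2).
\end{equation}
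Suppose that $\varrho_k>\eps$. Then $y(0)<L+\log2\le2L$ by \eqref{eq:identity}, and
Lemma~\ref{lem:halfplane} gives $y(3/4)<5L$.

We apply Lemma~\ref{lem:sector} with an angle that depends on $x$. Define a nondecreasing step
function and its mean by
\[
\beta(s)=\begin{cases}0,&0<s\le2,\\ \beta_j,&j+1<s\le j+2,\ j\ge1,\end{cases}
\qquad\bar\beta(s)=\frac1s\int_0^s\beta(\sigma)\,d\sigma .
\]
Note that $0\le\bar\beta\le\beta\le1$. For $\psi=\frac\pi2(1-\beta(s))$ we have
$a=1/(1+\beta(s))$ and
\[
E(\psi)=\frac\pi2\int_0^\infty(\beta(s)-\beta(\sigma))_+\,d\sigma
=\frac\pi2\,s\,\big(\beta(s)-\bar\beta(s)\big).
\]
Choose $s=s(x)=y(x)/5$. Since $3\pi/20<1/2$ and
$(1+\bar\beta)\big(1+\frac12(\beta-\bar\beta)\big)\le1+\beta$, the lemma gives
\[
\frac{x\,s'(x)}{s(x)}\le\frac{1+\frac{3\pi}{20}(\beta(s)-\bar\beta(s))}{1+\beta(s)}
\le\frac1{1+\bar\beta(s)} .
\]
In terms of the increasing function $\Phi(s)=\int_L^s(1+\bar\beta(\sigma))\,d\sigma/\sigma$,
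this says that $\Phi(s(x))-\log x$ is nonincreasing. Since $s(3/4)<L$, we obtain
\begin{equation}\label{eq:Phiup}
\Phi(s(2X))\le\log(8X/3).
\end{equation}

Next we bound $\Phi(46K)$ from below. Almost everywhere,
$\bar\beta'(\sigma)=(\beta(\sigma)-\bar\beta(\sigma))/\sigma$. Therefore
\[
\int_L^{46K}\frac{\bar\beta(\sigma)}\sigma\,d\sigma
\ge\int_L^{46K}\frac{\beta(\sigma)}\sigma\,d\sigma-1
\ge\sum_{L<j\le K}\frac{\beta_j}{j+2}-1\ge\log G_K-\frac52,
\]
where the last step uses $\sum_{j\ge1}\big(\frac1j-\frac1{j+2}\big)=\frac32$. With \eqref{eq:KG},
\[
\Phi(46K)\ge\log\frac{46KG_K}{e^{5/2}L}\ge\log\frac{46X}{2e^{5/2}\log2}>\log(2.7X).
\]
Comparison with \eqref{eq:Phiup} shows that $s(2X)<46K$, that is, $y(2X)<230K$. On the other
hand, $\kappa(1+\mu_K^2)^{1/2}\le X$, so Lemma~\ref{lem:halfplane} with $j=K$ gives
$y(2X)\ge\frac12\cdot299K\log5>239K$. This is a contradiction. \qed

\subsection{Proof of the lower bound}

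The eigenvalues of our examples are Chebyshev points on segments. The $\ell$ Chebyshev points of
$I=\{z_0+z_1\cos\vartheta:\vartheta\in\mathbb R\}$ are those with
$\vartheta=(i-\frac12)\pi/\ell$, $1\le i\le\ell$.

\begin{lemma}\label{lem:sampling}
Let $\ell\ge25$. Let $p$ be a polynomial such that $|p|\le\mathfrak m$ on $I$ and
$|p(z_0+z_1\cos\vartheta)|\le\mathfrak m\,e^{\ell/25}$ for $|\im\vartheta|\le1$. Then
$\max_I|p|$ exceeds the maximum of $|p|$ over the $\ell$ Chebyshev points by at most
$\mathfrak m/5$.
\end{lemma}

\begin{proof}
Let $f(\vartheta)=p(z_0+z_1\cos\vartheta)$. By the three-lines theorem,
$|f(\vartheta)|\le\mathfrak m\,e^{\ell|\im\vartheta|/25}$ for $|\im\vartheta|\le1$. Cauchy's
estimate on discs of radius $25/\ell$ gives $|f'|\le e\,\mathfrak m\,\ell/25$ on the real line.
Every $\vartheta\in[0,\pi]$ is within $\pi/(2\ell)$ of a node, and $e\pi/50<1/5$.
\end{proof}

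Put $K_0=K-1$ and $c_0=1/(512\cdot84\,C_T)$. We construct a finite list $\Sigma$ of points,
symmetric about the real axis, with two properties:
\begin{itemize}
\item[(i)] its points satisfy $1\le\re z\le\kappa$, and the $j$-th one satisfies
$|\im z|\le\mu_j\re z$;
\item[(ii)] if $p(0)=1$ and $d=\deg p\le c_0K_0$, then $\max_\Sigma|p|\ge\frac45\sqrt\eps$.
\end{itemize}

Let us first see that this is enough. Let $\bA$ be block diagonal, with a block $(z)$ for each
real point $z$ and a block
$\big(\begin{smallmatrix}\re z&\im z\\-\im z&\re z\end{smallmatrix}\big)$ for each nonreal pair
$z,\bar z$. By (i), the problem with $\bH=\bI$ and $m=0$ is of type $(\kappa,\mu)$. By the
minimax theorem, as in \cite{GG,Joubert}, there is a probability vector $w$ on $\Sigma$ with
\[
\min_p\sum_{z\in\Sigma}w_z|p(z)|^2=\min_p\max_\Sigma|p|^2,
\]
both minima being over the polynomials in (ii). The left side is concave in $w$ and invariant
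under conjugation, so $w$ can be taken symmetric. It is then the vector of spectral weights of a
real unit vector $\br_0$. Thus $\|\br_k\|\ge\frac45\sqrt\eps>\eps$ for all $k\le c_0K_0$, which
is the claim with $c=c_0/2$.

If $c_0K_0<1$, take $\Sigma=\{1\}$. From now on $K_0\ge1/c_0$, and we write $X=X_{K_0}$. The
minimality of $K$ gives $X>1$ and
\begin{equation}\label{eq:minimal}
K_0G_{K_0}\log\frac X{X-1}<L,\qquad\text{hence}\qquad K_0G_{K_0}<LX .
\end{equation}
Let $n_0=\lceil40L\rceil$, so that $25\le n_0\le42L$. In each of the three cases below,
$\Sigma$ consists of Chebyshev points on the segments of a set $\Gamma$. For $p$ as in (ii) and
$\mathfrak m=\max_\Gamma|p|$, we verify the hypotheses of Lemma~\ref{lem:sampling} on each
segment, as well as
\begin{equation}\label{eq:atzero}
1=|p(0)|\le\mathfrak m\,e^{L/2}.
\end{equation}
Then $\max_\Sigma|p|\ge\frac45\mathfrak m\ge\frac45\sqrt\eps$, which is (ii).

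\paragraph{Case 1: $\kappa<4$.}
Let $\delta=\max(\kappa-1,\mu_{K_0})$, so that $0<X-1\le5\delta$. If $\delta=\kappa-1$, take
$\Gamma=[1,\kappa]$. Otherwise take $\Gamma=1+i[-\delta,\delta]$. Use $K_0$ Chebyshev points.
Then (i) holds, and Lemma~\ref{lem:sampling} applies by \eqref{eq:bernstein}, since
$d\le K_0/25$. At the origin, the factor $e^{|\im\vartheta|}$ in \eqref{eq:bernstein} equals
$(\sqrt\kappa+1)/(\sqrt\kappa-1)$ for the first segment and is at most $1+2/\delta$ for the
second. In both cases it is at most
\[
1+\frac6\delta\le1+\frac{30}{X-1}\le\Big(\frac X{X-1}\Big)^{30}.
\]
By \eqref{eq:minimal}, $|p(0)|\le\mathfrak m\,e^{30c_0L}$, which implies \eqref{eq:atzero}.

\paragraph{Case 2: $\kappa\ge4$ and $K_0<4n_0$.}
Take $\Gamma=[1,4]$ with $K_0$ Chebyshev points. Again (i) holds and Lemma~\ref{lem:sampling}
applies. Moreover $|p(0)|\le\mathfrak m\,3^d$ with $d\le168c_0L$, which implies
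\eqref{eq:atzero}.

\paragraph{Case 3: $\kappa\ge4$ and $K_0\ge4n_0$.}
Let $n_i=2^in_0$, and let $J$ be the largest index with $4n_J\le K_0$. Thus $n_J>K_0/8$. Set
$x_0=1$ and, for $0\le i\le J$,
\[
b_i=\beta_{4n_i},\qquad x_{i+1}=2^{1+b_i}x_i,\qquad
\psi_i=\min\big(\arctan\mu_{4n_i},\ \arccos(1/x_i)\big).
\]
Note that $2x_i\le x_{i+1}\le4x_i$. The set $\Gamma$ is the union of the segments
$I_i=e^{\mathrm i\psi_i}[x_i,x_{i+1}]$ and of their complex conjugates. We place $n_i$
Chebyshev points on $I_i$ and on its conjugate, and we list them by increasing $i$.

\emph{Property (i).} The levels $0,\dots,i$ contain fewer than $4n_i$ points. So if the $j$-th
point is on level $i$, it satisfies $|\im z|/\re z\le\mu_{4n_i}\le\mu_j$. Since the $\beta_j$
are nondecreasing, $b_i\log2\le\sum_{4n_i\le j<8n_i}\beta_j/j$. Summing over $i<J$ and using
\eqref{eq:minimal}, we get
\[
x_J\le2^JG_{K_0}\le\frac{K_0G_{K_0}}{160L}<\frac X{160}.
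\]
Consequently $x_i\cos(\arctan\mu_{4n_i})\le\sqrt2\,x_J/(1+\mu_{K_0})<\kappa/4$, and so
$1\le x_i\cos\psi_i\le\kappa/4$. The real parts on $I_i$ therefore lie in $[1,\kappa]$.

\emph{Property (ii).} Let $v=(\log(|p|/\mathfrak m))_+$ and $v^*(r)=\max_{|z|\le r}v$. The
segment $I_J$ has half-length at least $x_{J+1}/4$. So \eqref{eq:bernstein}, with
$|\cos\vartheta|\le12$, gives $v^*(2x_{J+1})\le d\log25\le4d$.

The function $v$ vanishes on $\Gamma$. For $x_i\le t<x_{i+1}$ we may thus take
$\Theta(t)=2(\pi-\psi_i)$ in \eqref{eq:tsuji}. Since
$\frac2\pi\arcsin(1/x_i)\le1/x_i\le2^{-i}$, we have $\Theta(t)\le\pi(1+b_i+2^{-i})$, and
\[
\pi\int_{x_i}^{x_{i+1}}\frac{dt}{t\,\Theta(t)}\ge\frac{(1+b_i)\log2}{1+b_i+2^{-i}}
\ge(1-2^{-i})\log2 .
\]
For $i\le J-3$, apply \eqref{eq:tsuji} with $r=x_{i+3}$ and $R=x_J$. The quantity
$\pi\int_r^R dt/(t\,\Theta(t))$ is at least $(J-i-4)\log2$, and $r/2\ge2x_{i+1}$. Hence
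\[
v^*(2x_{i+1})\le16\,C_T\,2^{i-J}\,v^*(2x_{J+1}).
\]
This inequality is trivially true for $J-3<i\le J$ as well. With $2^{i-J}<8n_i/K_0$, we conclude
that
\[
v^*(2x_{i+1})\le512\,C_T\,c_0\,n_i=n_i/84,\qquad0\le i\le J .
\]
For $I_i$ and its conjugate, the points $z_0+z_1\cos\vartheta$ with $|\im\vartheta|\le1$ have
modulus at most $x_{i+1}\cosh1<2x_{i+1}$. So Lemma~\ref{lem:sampling} applies on every segment.
Finally $v(0)\le n_0/84\le L/2$, which is \eqref{eq:atzero}. \qed

\begin{remark}
The choice $m=0$ in the lower bound is immaterial. Append to $\bA$ some blocks
$\big(\begin{smallmatrix}1&t\\-t&1\end{smallmatrix}\big)$ with $t>\mu_1$. The deflation space of
\cite{SS1} with threshold $\mu_1$ removes exactly these blocks and leaves the same problem.
\end{remark}

\begin{remark}
The hypotheses of the upper bounds can be relaxed in two ways. First, $\bS\preceq\kappa\bI$ was
used only through \eqref{eq:subspace}. Suppose that $p$ eigenvalues of $\bH\bM$ exceed
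$\kappa\lambda_{\min}(\bH\bM)$. Then at most $p$ eigenvalues of $\bS$ exceed $\kappa$, and
\eqref{eq:subspace} holds if both $\bx$ and $\bB\bx$ are in addition orthogonal to the
corresponding eigenvectors. The upper bounds thus remain valid after a delay of $2p$ iterations.
Second, if $\bY=\bH\bA\bZ$ and $\bA$ is nonsingular, then $\bM$ need only be positive definite
on $\mathcal V$. In that case $\kappa$ should bound the condition number of $\bV^*\bM\bV$, where
$\bV^*\bH^{-1}\bV=\bI$.
\end{remark}

\section{A smaller deflation space}\label{sec:space}

All the bounds above are nondecreasing in each $\mu_j$. It is therefore natural to look for the
matrix $\bZ$ with $m$ columns that makes the $\mu_j(\bZ)$ smallest. One choice does so for all
$j$ at once. It mixes an eigenvector from each half of the imaginary axis, as in the converse
of the interlacing theorem \cite{FanPall}.

\subsection{Choice of the space}

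Write the nonzero eigenvalues of $(\bN,\bM)$ as $it_j^+$ and $-it_j^-$, with
$t_1^\pm\ge t_2^\pm\ge\dots>0$, and let $\bz_j^\pm$ be corresponding $\bM$-orthonormal
eigenvectors. Once either list is exhausted, continue it with $t_j^\pm=0$ and
$\bz_j^\pm=\mathbf0$.

\begin{definition}\label{def:Z}
For $1\le m<n$ with $t_m^++t_m^->0$, let $\bZ_m$ be the matrix with columns
\[
\sqrt{\frac{t_j^+}{1+(t_j^+)^2}}\;\bz_j^++\sqrt{\frac{t_j^-}{1+(t_j^-)^2}}\;\bz_j^-,
\qquad j=1,\dots,m .
\]
\end{definition}

\begin{theorem}\label{th:space}
The sequence $\mu_j(\bZ_m)$ is the decreasing rearrangement of the numbers $t_j^+$ and $t_j^-$
with $j>m$. Every $\bZ\in\mathbb C^{n\times m}$ of rank $m$ satisfies
$\mu_j(\bZ)\ge\mu_j(\bZ_m)$ for all $j$.
\end{theorem}

\begin{proof}
We have $\bA\bz_j^\pm=(1\pm it_j^\pm)\bM\bz_j^\pm$. So the $j$-th column of $\bA\bZ_m$ is
$\bM\big((t_j^+)^{1/2}\bw_j^++(t_j^-)^{1/2}\bw_j^-\big)$, where $\bw_j^\pm$ is a unimodular
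multiple of $\bz_j^\pm$. Hence $\mathcal V$ is spanned by the eigenvectors that do not appear in
$\bZ_m$, together with the vectors
\[
\bw_j=(t_j^-)^{1/2}\bw_j^+-(t_j^+)^{1/2}\bw_j^-,\qquad j\le m,\quad t_j^+t_j^->0 .
\]
This basis diagonalizes the forms of both $\bM$ and $\bN$, and
$\bw_j^*\bN\bw_j=i(t_j^-t_j^+-t_j^+t_j^-)=0$. This proves the first claim.

For $\tau\ge0$, let $n_\pm(\tau)$ be the number of $t_j^\pm$ that exceed $\tau$. For any $\bZ$
the space $\mathcal V$ has codimension $m$. By \eqref{eq:interlace}, applied to $\bA$ and to
$\bA^*$, at least $(n_+(\tau)-m)_++(n_-(\tau)-m)_+$ of the $\mu_j(\bZ)$ exceed $\tau$. For
$\bZ_m$ this count is exact, and the second claim follows.
\end{proof}

To obtain $\mu_1(\bZ)\le\tau$, it is thus necessary and sufficient to use
$\max(n_+(\tau),n_-(\tau))$ vectors. The space of \cite{SS1} uses $n_+(\tau)+n_-(\tau)$.

\subsection{Real matrices}

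If $\bA$ is real, then $t_j^-=t_j^+$, and we can take $\bz_j^-=\overline{\bz_j^+}$. Up to a
scaling of its columns,
\[
\bZ_m=\big[\re\bz_1^+,\dots,\re\bz_m^+\big],\qquad\text{and}\qquad
\mu_j(\bZ_m)=|\lambda_{2m+j}| ,
\]
where the real parts are taken entrywise. The real deflation space of \cite{SS1} contains the
real and the imaginary part of each $\bz_j^+$. With $\bY=\bH\bA\bZ$, the imaginary parts can
simply be discarded: the bound \eqref{eq:SS} and the upper bounds of
Section~\ref{sec:main} are unchanged.

\section{Illustrations}\label{sec:examples}

We evaluate $K$ for three types of spectra, assuming that $\kappa\ge2$. The symbol $\asymp$
means equality up to constant factors. Since $1/X\le\log\frac X{X-1}\le2/X$ for $X\ge2$, the
number $K$ is within a factor $2$ of the smallest $k$ with
\begin{equation}\label{eq:simple}
kG_k\ge\kappa(1+\mu_k)L .
\end{equation}
The ratio of the left side to the right side grows at least linearly in $k$. So $G_k$ may be
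replaced by any comparable quantity.

\paragraph{No decay.}
Let $\mu_j=\tau$ for all $j$. Then $G_k\asymp(k/L)^{\beta_1}$ for $k\ge L$, and
$(1+\tau)^{\beta_1}\asymp1$. Hence
\[
K\asymp(1+\tau)\,\kappa^{\pi/(2\pi-2\arctan\tau)}\,L .
\]
This is the rate that polynomial approximation on a sector leads one to expect; compare
\cite{Beckermann,CEMMU}. The next two examples are the ones in which the whole sequence matters.

\paragraph{A skew-Hermitian part of low rank and arbitrary size.}
Let $\mu_j=\tau$ for $j\le p$ and $\mu_j=0$ for $j>p$, and let $\tau\to\infty$. In the limit,
\eqref{eq:simple} forces $k>p$, and $G_k\asymp\max(1,k/(L+p))$. Hence
\[
K\asymp p+\sqrt{\kappa L(L+p)} .
\]
The square root of $\kappa$, familiar from the Hermitian case, survives a skew-Hermitian
perturbation of any norm. The cost of the perturbation can still be much larger than $p$
iterations. For real $\bA$, deflating $p/2$ vectors as in Section~\ref{sec:space} brings the
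count back to $O(\sqrt\kappa\,L)$.

\paragraph{Algebraic decay.}
Let $\mu_j=\eta\,j^{-1/d}$. Such bounds follow from Weyl's law for convection--diffusion problems
in $d$ dimensions, with $\eta$ proportional to the strength of the convection; see \cite{FKLR}
for $d=2$. We have $\beta_j\le(j/\eta^d)^{1/d}$ and $1-\beta_j\le(\eta^d/j)^{1/d}$. Therefore
$G_k\asymp\max(1,k/(L+\eta^d))$, with constants that depend only on $d$, and
\[
K\asymp\begin{cases}
\sqrt{\kappa L(L+\eta^d)},&\eta^d\le\kappa L,\\[1mm]
(\eta\kappa L)^{d/(d+1)},&\eta^d\ge\kappa L .
\end{cases}
\]
For $d=2$ and strong convection the count is $(\eta\kappa L)^{2/3}$. With $\tau=\mu_1$, the bound
\eqref{eq:SS} gives $\eta^2\kappa L$, and the rectangle of \cite{SS2} recalled in the
introduction gives at least $\eta\kappa L$.

\section{Conclusions}

For WPD-GMRES with an hpd preconditioner used as the weight, we have determined the worst-case
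number of iterations up to absolute constant factors. The data are a bound on $\kappa(\bH\bM)$,
bounds on all the eigenvalues of $\bN\bz=\lambda\bM\bz$ that survive deflation, and the
tolerance. Since the lower bound is attained by normal matrices, nonnormality costs at most a
constant factor in this setting. We have also found the deflation space that minimizes the bound.

The scope of these optimality statements should be kept in mind. They concern the worst case
over a class of problems, and a particular problem may converge much faster. Likewise, the space
of Section~\ref{sec:space} is optimal for the bound, and we do not claim that it minimizes the
iteration count for a given pair $(\bA,\bH)$. The constants in Theorem~\ref{th:main} have not
been optimized, so Theorem~\ref{th:explicit} is better suited to numerical estimates. Finally,
the gains over \eqref{eq:SS} in Section~\ref{sec:main} are for GMRES without restarts.

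\end{document}
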